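\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]
\newtheorem{Algorithm}{Algorithm}
\def\ep{\hbox{ }\hfill$\Box$\medskip}
\def\pf{\noindent{\bf Proof.} }
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\cH}{{\cal H}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cL}{{\cal L}}

\begin{document}
\title{The geometric measure of entanglement of pure states and the flattenings of tensors: a gap-free algorithm with optimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The geometric measure of entanglement of a pure state is determined by its largest overlap $G$ with a product state. The spectral norm of any flattening of the amplitude tensor is an upper bound for $G$. We show that $G$ and a product state attaining it can be computed to $b$ bits in time polynomial in $b$ and the input length, whenever the flattenings along three disjoint sets of parties exceed $G$ by at most a constant factor $\nu$. The degree of the polynomial is $O(\nu^2)$. It does not depend on the number of parties, the local dimensions or any eigenvalue gap. The state need not be symmetric or nonnegative, and its entanglement may be arbitrarily large. The algorithm is randomized, and it is deterministic when $G$ is bounded below. Under the exponential time hypothesis, the order $\nu^2$ of the degree is optimal, even for symmetric tripartite states with nonnegative amplitudes. With two flattenings in place of three, the problem is NP-hard.

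\vspace{3mm}
\noindent{\bf Key words:}\hspace{2mm} geometric measure of entanglement, Z-spectral radius, flattening, variable elimination, parameterized complexity
\end{abstract}

\section{Introduction}

The geometric measure, due to Shimony \cite{s95} and Wei and Goldbart \cite{wg03}, quantifies the entanglement of a pure state $\Psi$ through its largest overlap $G(\Psi)$ with a product state. Computing $G(\Psi)$ amounts to computing the spectral norm of a tensor, which is NP-hard \cite{n03,hl13}. It is therefore natural to ask for which states it can be done efficiently and accurately.

Hu, Qi and Zhang \cite{hqz12} identified $G(\Psi)$, for symmetric states with nonnegative amplitudes, with the Z-spectral radius of the amplitude tensor, and gave two algorithms. The first eliminates variables and applies to qubits and qutrits; see also Chen, Xu and Zhu \cite{cxz10}. The second runs the shifted power method of Kolda and Mayo \cite{km11} from random points. For $m$ parties of dimension $n$, it is guaranteed to succeed when a point falls in a cap of radius about $\kappa/m$ on an $(n-1)$-dimensional sphere, where $\kappa$ measures the gap below the top Z-eigenvalue.

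Other algorithms are of two kinds. Those of the first kind reach high precision, but only in fixed dimension. Friedland and Wang \cite{fw20} treat all symmetric states in time polynomial in $m$ for fixed $n$. Those of the second kind allow large systems, but take time exponential in a power of $1/\epsilon$ for an additive error $\epsilon$. They include the schemes of Fernandez de la Vega, Kannan, Karpinski and Vempala \cite{fkkv05}, of Barak, Kelner and Steurer \cite{bks14} for nonnegative coefficients, of Brand\~ao and Harrow \cite{bh15}, and of Bernasconi and Malavolta \cite{bm26}. Bakshi et al.\ \cite{b25} work with copies of a possibly mixed $m$-qubit state. They need time $m^{{\rm poly}(1/\epsilon)}$ in general, and ${\rm poly}(m,1/\epsilon)$ when the optimal fidelity exceeds $5/6$. For worst-case multiplicative approximation, see Bhattiprolu et al.\ \cite{bgglt17}; we do not address that question.

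In this paper we obtain high precision for systems of unbounded size. Suppose that, for three disjoint sets of parties, the largest Schmidt coefficient across the cut defined by each set is at most $\nu G(\Psi)$. For input length $N$, we compute $G(\Psi)$ to relative error $2^{-b}$ in time
\[
f(\nu)\,N^{O(1)}\,\bigl(b/G(\Psi)\bigr)^{O(\nu^2)}
\]
with an explicit function $f$ (Theorem \ref{thm-main}). The dependence on the accuracy is thus polylogarithmic in $1/\epsilon$. The hypothesis always holds with $\nu=1/G(\Psi)$, so that every state of bounded entanglement is covered (Corollary \ref{cor-det}). It also holds with constant $\nu$ for families with $G(\Psi)\to0$. The elimination method of \cite{hqz12} is thereby extended to all local dimensions, with only $O(\nu^2)$ variables left to eliminate. In the power method, the gap now enters only through $\log(1/\kappa)$ (Corollary \ref{cor-z}).

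Some restriction on the state is unavoidable, and ours is sharp in two respects. The exponent $O(\nu^2)$ cannot be lowered to $o(\nu^2)$ under the exponential time hypothesis (Theorem \ref{thm-eth}), and two cuts do not suffice (Proposition \ref{prop-two}).

Several ingredients are borrowed. Gaussian contractions controlled by flattening norms come from the work of Ma, Shi and Steurer \cite{mss16} and Schramm and Steurer \cite{ss17} on nearly orthogonally decomposable tensors. Nets in leading singular subspaces are used in \cite{b25,bm26}, and local coordinates and a sweep through the parties in \cite{b25}. The elimination step is a quantitative Lyapunov--Schmidt reduction. The lower bound uses the history states of Feynman and Kitaev \cite{ksv02}, and a passage from sums of squares to cubic forms as in \cite{n03}.

Section 2 collects notation and two elementary estimates. Section 3 presents the algorithm for a general pure state. Section 4 returns to nonnegative amplitudes and proves the lower bounds, and Section 5 concludes. The construction of starting points is given in the Appendix.

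\section{Preliminaries}

\subsection{Geometric measure and flattenings}

Let $\cH_1,\ldots,\cH_m$, $m\ge3$, be finite dimensional complex Hilbert spaces, and put $\cH_J=\bigotimes_{k\in J}\cH_k$. We regard $B\in\cH_J$ as a tensor, with Frobenius norm $\|B\|$. A product state is $x=\bigotimes_kx_k$ with unit vectors $x_k$, and $x_S=\bigotimes_{k\in S}x_k$. Put
\[
G(B)=\max_{x\ {\rm product}}|\ip{x}{B}|.
\]
For a unit vector $\Psi\in\cH_{\{1,\ldots,m\}}$, the geometric measure is $1-G(\Psi)^2$. We write $G=G(\Psi)$, and call a maximizer a \emph{closest product state}.

For $S\subseteq J$ and $u\in\cH_S$, let $B[u]=\ip{u}{B}\in\cH_{J\setminus S}$ be the partial contraction. The number $s_S(B)=\max_{\|u\|=1}\|B[u]\|$ is the spectral norm of the flattening along $S$, that is, the largest Schmidt coefficient across this cut. Clearly $G\le s_S(\Psi)\le1$. Our hypothesis is that
\begin{equation}\label{hyp}
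s_{S_i}(\Psi)\le\nu G\quad(i=1,2,3)
\end{equation}
for three pairwise disjoint nonempty sets $S_1,S_2,S_3$, which need not cover all parties. It forces $\nu\geq1$, and it is always true for $\nu=1/G$. We put
\[
\Gamma(\nu)=(2\nu)^{\nu^2\min\{m,\nu^2\}^2}\le(2\nu)^{\nu^6}.
\]

\subsection{Local coordinates}

For product states on $J$, let $d(x,y)^2=\sum_k(1-|\ip{x_k}{y_k}|^2)$. For $z=(z_k)\in\bigoplus_kx_k^\perp$, let $x(z)=\bigotimes_k(x_k+z_k)$. Then
\[
\|x(z)\|^2=\prod_k(1+\|z_k\|^2)\le e^{\|z\|^2}.
\]
If $d(x,y)\le1/2$, then $y$ is a multiple of some $x(z)$ with $\|z\|\le2d(x,y)$.

For $T\subseteq J$, let $B^x_T$ be the projection of $B$ onto $x_k^\perp$ in the factors $k\in T$, and onto $x_k$ in the other factors. These components are orthogonal and sum to $B$. Moreover,
\begin{equation}\label{exc}
B[x_S]\otimes x_S=\sum_{T\cap S=\emptyset}B^x_T.
\end{equation}
The seminorm $g_x(B)=\bigl(\sum_k\|B^x_{\{k\}}\|^2\bigr)^{1/2}$ is the norm of the linear part of the polynomial $z\mapsto\ip{B}{x(z)}$. Hence $g_x(\Psi)=0$ when $x$ is a closest product state.

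\begin{Lemma}\label{lem-cauchy}
For every tensor $B$ and product state $x$, we have $g_x(B)\le2G(B)$ and
\[
|\ip{B}{x(z)}-\ip{B}{x}|\le4G(B)\|z\|\qquad(\|z\|\le1).
\]
\end{Lemma}

\pf On the unit ball, $|\ip{B}{x(z)}|\le\sqrt e\,G(B)$. Apply Cauchy's estimate and the Schwarz lemma on each complex line through $0$. \ep

\subsection{Z-eigenvalues and the input}

For a real symmetric tensor $\cA$ of order $m$, a Z-eigenpair \cite{q05} is a real solution of $\cA v^{m-1}=\lambda v$, $\|v\|=1$. The largest $|\lambda|$ is the Z-spectral radius $\varrho(\cA)$. If $\cA$ is also nonnegative, then, by \cite{hqz12},
\begin{equation}\label{zrad}
G(\cA)=\varrho(\cA)=\max\{\cA v^m:\ v\ge0,\ \|v\|=1\}.
\end{equation}

The amplitudes of $\Psi$ are given, up to a common factor, with rational real and imaginary parts. We allow two forms of input:
\begin{itemize}
\item[(i)] a list of the nonzero amplitudes with their indices;
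\item[(ii)] for a symmetric state of local dimension $n\geq 2$, a list of the $\binom{n+m-1}{m}$ amplitudes with nondecreasing indices.
\end{itemize}
The bit length of the input is $N$. We discard unused basis vectors, so that $m$ and all local dimensions are at most $N$. Also $G\ge N^{-1/2}$. In case (i) this follows by taking a largest amplitude, and in case (ii) by averaging $|\ip{\Psi}{v^{\otimes m}}|^2$ over the unit sphere.

Time is counted in bit operations. Elementary functions, Gaussian samples and singular value decompositions are computed with polynomially many bits. We describe these steps as exact, since the estimates below leave room for exponentially small perturbations of their data. Constants in $O(\cdot)$ are absolute, and $b\ge2$ is an integer.

We use the following theorem of Renegar \cite{r92}. The solvability of $s$ polynomial inequalities of degree at most $D$ in $r$ real variables, with integer coefficients of at most $\tau$ bits, can be decided in time $\tau^{O(1)}(sD)^{O(r)}$.

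\section{A general pure state}

In this section we show that, near a closest product state, all but $O(\nu^2)$ variables can be eliminated by a contraction. We then combine this with a list of starting points.

\subsection{A reduction to few variables}

Fix the absolute constants $M=144^3$, $R=1/(16M)$ and $\delta_0=R/8$. No attempt is made to optimize them.

\begin{Proposition}\label{prop-local}
Assume \eqref{hyp}. Given a product state $y$ with $d(x,y)\le\delta_0$ for some closest product state $x$, one can compute a product state of overlap at least $(1-2^{-b})G$ with $\Psi$, deterministically in time $N^{O(1)}(\nu b)^{O(\nu^2)}$.
\end{Proposition}

\pf {\bf Step 1: analyticity.} Lemma \ref{lem-cauchy} at $x$ gives
\[
|\ip{\Psi}{y}|\ge(1-8\delta_0)e^{-2\delta_0^2}G\ge G/2.
\]
Let $\phi(z)=\ip{\Psi}{y(z)}/\ip{\Psi}{y}$. The same lemma at $y$ gives $|\phi(z)-1|\le8\|z\|$ for $\|z\|\le1$.

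In orthonormal coordinates, write $z=u+iv$ and $\xi=(u,v)$. Let $\xi_k$ be the part of $\xi$ belonging to party $k$, and let $\bar\phi$ be the polynomial with conjugate coefficients. Define
\[
\cL(\xi)=\tfrac12\log\phi(u+iv)+\tfrac12\log\bar\phi(u-iv)-\tfrac12\sum_k\log(1+\xi_k^T\xi_k).
\]
For real $\xi$, the product state $y(z)/\|y(z)\|$ has overlap $|\ip{\Psi}{y}|e^{\cL(\xi)}$ with $\Psi$. The state $x$ corresponds to a real point $\xi^*$ with $\|\xi^*\|\le R/4$. This point maximizes $\cL$ over real arguments, so $\nabla\cL(\xi^*)=0$.

Now let $\xi$ be complex with $\|\xi\|\le1/24$. Then $\|u\pm iv\|\le\sqrt2/24$, so the arguments of the first two logarithms are within $1/2$ of $1$. Hence $\cL$ is holomorphic on this ball, and $|\cL|\le\ln2+24^{-2}<1$ there. Apply Cauchy's estimate on a polydisc with three radii $1/144$. It bounds the third derivative of $\cL$, as a trilinear form, by $M$ on the ball of radius $1/48$. Consequently,
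\begin{equation}\label{lip}
\|\nabla^2\cL(\xi)-\nabla^2\cL(0)\|_{\rm op}\le2RM=1/8\qquad(\|\xi\|\le2R).
\end{equation}

{\bf Step 2: the Hessian.} Write $\phi(z)=1+a^Tz+\frac12z^THz+\cdots$ with $H$ symmetric. Lemma \ref{lem-cauchy} gives $\|a\|\le4$. A set of two parties misses at least one of $S_1,S_2,S_3$. By \eqref{exc} and \eqref{hyp},
\[
\sum_{|T|=2}\|\Psi^y_T\|^2\le\sum_{i=1}^3\|\Psi[y_{S_i}]\|^2\le3\nu^2G^2.
\]
It follows that
\[
\|H\|_F^2=2\,|\ip{\Psi}{y}|^{-2}\sum_{|T|=2}\|\Psi^y_T\|^2\le24\nu^2.
\]
We have $\nabla^2\cL(0)=-I+K$, where $K$ is the real symmetric matrix of the form ${\rm Re}\,z^T(H-aa^T)z$. Thus $\|K\|_F\le\sqrt2(5\nu+16)\le30\nu$.

Let $V$ be spanned by the eigenvectors of $K$ whose eigenvalues have modulus above $1/10$, and let $Q$ be the orthogonal projection onto $V^\perp$. Then $r:=\dim V=O(\nu^2)$ and $\|QK\|_{\rm op}\le1/8$. Only these two properties of $V$ will be used.

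{\bf Step 3: elimination.} Let $\Phi(\xi)=Q(\xi+\nabla\cL(\xi))$. By \eqref{lip}, $\Phi$ is $\frac14$-Lipschitz on the complex ball of radius $2R$. Also $\Phi(\xi^*)=Q\xi^*$. Let $t$ and $w$ lie in the complexifications of $V$ and $V^\perp$, with norms at most $R$. Then
\[
\|\Phi(t+w)\|\le R/4+(2R+R/4)/4<R.
\]
Hence $w\mapsto\Phi(t+w)$ has a unique fixed point $w(t)$ in the ball of radius $R$. The iterates starting from $0$ converge to it uniformly in $t$, at rate $4^{-j}$. So $w(t)$ is holomorphic in $t$, and it is real for real $t$.

Put $h(t)=\cL(t+w(t))$. This is a holomorphic function of $r$ variables with $|h|\le1$ on the ball of radius $R$. For $t^*=(I-Q)\xi^*$, uniqueness gives $w(t^*)=Q\xi^*$, and so $h(t^*)=\cL(\xi^*)$. For real $t$, the values $w(t)$ and $h(t)$ can be computed to $b'$ bits in time polynomial in $N$ and $b'$. Indeed, each iteration only requires contractions of $\Psi$ with product vectors. If $r=0$, this finishes the proof.

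{\bf Step 4: polynomial approximation.} Let $D=b+3$, and let $h_D$ be the Taylor polynomial of $h$ of total degree $D$. By Cauchy's estimate,
\begin{equation}\label{tail}
|h(t)-h_D(t)|\le2(\|t\|/R)^{D+1}\le2^{-D}\qquad(\|t\|\le R/2).
\end{equation}
For small $\tau>0$, evaluate $h$ on the grid $\tau\{0,\ldots,D\}^r$ with error at most $\epsilon'$. Interpolate by a polynomial of degree at most $D$ in each variable, and let $q$ be its part of total degree at most $D$.

The absolute values of all coefficients of all Lagrange basis polynomials for $\{0,\ldots,D\}^r$ sum to at most $((D+2)!)^r$. Interpolation reproduces $h_D$. By \eqref{tail}, the absolute values of the coefficients of $q-h_D$ therefore sum to at most
\[
\tau^{-D}((D+2)!)^r\left(2(\tau D\sqrt r/R)^{D+1}+\epsilon'\right).
\]
Choose first $\tau$ and then $\epsilon'$ of the form $2^{-{\rm poly}(r,D)}$, so that this is at most $2^{-D}$. Then $|q-h|\le2^{1-D}$ on the ball of radius $R/2$.

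{\bf Step 5: maximization.} Apply Renegar's theorem with bisection, first on the value of $q$ and then on each coordinate. This finds a real $\hat t$ with $\|\hat t\|\le R/2$ such that $q(\hat t)$ is at least the maximum of $q$ on the real ball of radius $R/4$, minus $2^{-D}$. The time is $(rD)^{O(r)}$.

Since $\|t^*\|\le R/4$, we get $h(\hat t)\ge\cL(\xi^*)-5\cdot2^{-D}$. Computing $w(\hat t)$ with $O(D)$ iterations loses at most a further $2^{-D}$. The resulting product state has overlap at least $G\exp(-6\cdot2^{-D})\ge(1-2^{-b})G$. \ep

The maximizer $\xi^*$ was not assumed to be isolated or nondegenerate. This is why no gap appears.

\subsection{Computation}

Starting points are supplied by the following result, which is proved in the Appendix.

\begin{Proposition}\label{prop-start}
Assume \eqref{hyp}, and let $x$ be a closest product state. In time $(N\Gamma(\nu))^{O(1)}\,b\,(2/G)^{O(\nu^2)}$ one can generate a list of product states which, with probability at least $1-2^{-b}$, contains a state $y$ with $d(x,y)\le\delta_0$. If $\nu\ge1/G$, such a list can be generated deterministically in time $(N\Gamma(\nu))^{O(1)}$.
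\end{Proposition}

\begin{Algorithm}\label{algo} (A closest product state)
{\rm\begin{description}
\item[Step 0] Input $\Psi$, the sets $S_1,S_2,S_3$, a number $\nu$ satisfying \eqref{hyp}, and $b$.
\item[Step 1] Generate the list of Proposition \ref{prop-start}.
\item[Step 2] From each state in the list, run the procedure of Proposition \ref{prop-local} with $b+1$ bits. Abandon a run if an operation is undefined or the time bound is exceeded.
\item[Step 3] Evaluate the overlaps of the resulting product states with error at most $2^{-b-2}N^{-1/2}$. Output the state with the largest value.
\end{description}}
\end{Algorithm}

\begin{Theorem}\label{thm-main}
Let $\Psi$ be a pure state satisfying \eqref{hyp}. Algorithm \ref{algo} runs in time
\[
(N\Gamma(\nu))^{O(1)}\,(b/G)^{O(\nu^2)}.
\]
With probability at least $1-2^{-b}$, it outputs a product state $y$ with
\[
(1-2^{-b})G\le|\ip{\Psi}{y}|\le G.
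\]
In particular, the time is $(N+b)^{O(\nu^2)}$ times a function of $\nu$ alone.
\end{Theorem}

\pf If the list contains a state within $\delta_0$ of a closest product state, one run in Step 2 attains $(1-2^{-b-1})G$. Step 3 loses at most $2^{-b-1}N^{-1/2}\le2^{-b-1}G$. The time is the product of the bounds in Propositions \ref{prop-local} and \ref{prop-start}. The last assertion uses $G\ge N^{-1/2}$. \ep

Taking $\nu=1/\gamma$ and any three single parties gives the following.

\begin{Corollary}\label{cor-det}
For every fixed $\gamma>0$, the geometric measure of all pure states with $G\ge\gamma$ can be computed to $b$ bits deterministically in time $N^{O(1)}b^{O(1/\gamma^2)}$.
\end{Corollary}

\begin{Remark}
{\rm The output is always a product state, so its overlap is a valid lower bound for $G$ even if \eqref{hyp} fails. The sets $S_i$ need not be supplied when $2^m\le N$ or the state is symmetric. In these cases one can minimize $\max_is_{S_i}(\Psi)$ by enumeration.}
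\end{Remark}

The next two examples have bounded $\nu$ and may have arbitrarily small $G$. Condition \eqref{hyp} does not depend on normalization.

\begin{Example}
{\rm Let $\cA=\sum_{i=1}^ne_i^{\otimes3}+{\cal E}$, where ${\cal E}$ is any nonnegative tensor whose three flattenings have norm at most $c$. The constant $c$ need not be small. Then $G(\cA)\ge1$ and $s_{\{k\}}(\cA)\le1+c$, so \eqref{hyp} holds with $\nu=1+c$. The normalized state has $G\le(1+c)/\sqrt n$. An additive error must be of order $n^{-1/2}$ or less to say anything about this state, whereas Algorithm \ref{algo} gives $b$ bits in time $(N+b)^{O((1+c)^2)}$ for fixed $c$.}
\end{Example}

\begin{Example}
{\rm Suppose that, for $i=1,2,3$, each basis string on $S_i$ occurs in at most $\Delta$ nonzero amplitudes. The complement of $S_i$ contains another $S_j$. Hence the flattening along $S_i$ has at most $\Delta$ nonzero entries in each row and column. Its norm is at most $\Delta$ times the largest modulus of an amplitude, so \eqref{hyp} holds with $\nu=\Delta$. This applies to any number of qubits, with arbitrary phases. It also applies to adjacency tensors of $3$-uniform hypergraphs of bounded degree.}
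\end{Example}

\section{A pure state with nonnegative amplitudes}

In this section we apply Theorem \ref{thm-main} to the Z-spectral radius. We then show that the theorem is sharp already for nonnegative amplitudes.

\subsection{The Z-spectral radius}

Let $\cA$ be nonnegative and symmetric with $\|\cA\|=1$. As in \cite{hqz12}, let $2\kappa$ be the difference between the two largest Z-eigenvalues that have nonnegative eigenvectors. If there is only one such eigenvalue, put $\kappa=1$.

\begin{Corollary}\label{cor-z}
If $\cA$ satisfies \eqref{hyp}, then, with the time and probability of Theorem \ref{thm-main}, one can find a unit vector $v\ge0$ with $\cA v^m\ge(1-2^{-b})\varrho(\cA)$. If $b\ge\log_2(1/\kappa)$, the values of the power method of \cite{km11}, started at $v$ with a sufficiently large shift, converge to $\varrho(\cA)$.
\end{Corollary}

\pf We symmetrize as Hayashi et al.\ \cite{h09} do. Let $y$ be the output of Algorithm \ref{algo}, and put $v_i=\bigl(\frac1m\sum_k|(y_k)_i|^2\bigr)^{1/2}$. By \cite{cll06}, the permanent of an $m\times m$ matrix has modulus at most $m!/m^{m/2}$ times the product of the norms of its columns. Apply this to the matrices $\bigl((y_k)_{i_j}\bigr)_{k,j}$, whose columns have norms $\sqrt m\,v_{i_j}$. By symmetry and nonnegativity,
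\[
|\ip{\cA}{y}|\le\sum_{i_1,\ldots,i_m}a_{i_1\ldots i_m}\frac{|{\rm per}\bigl((y_k)_{i_j}\bigr)|}{m!}\le\cA v^m.
\]
The first claim follows from \eqref{zrad}.

The iterates of the power method remain nonnegative. By \cite[Theorem 4.4]{km11}, their values are nondecreasing and converge to a Z-eigenvalue, and their accumulation points are eigenvectors for it. The limit is at least $\varrho(\cA)-\kappa$, so it equals $\varrho(\cA)$. \ep

Irreducibility, which the convergence theorem of \cite{hqz12} assumes, is not needed.

\subsection{Optimality}

Under the exponential time hypothesis (ETH), $k$-Clique on $n$ vertices cannot be solved in time $f(k)n^{o(k)}$ for any computable $f$ \cite{chkx06}. For randomized algorithms we mean the randomized form of ETH.

\begin{Theorem}\label{thm-eth}
Assume ETH. For no computable $f$ can $G$ be computed to $b$ bits in time $f(\nu)(N+b)^{o(\nu^2)}$ for all states satisfying \eqref{hyp}. This holds even for symmetric tripartite states with nonnegative amplitudes and $G\ge1/\nu$.
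\end{Theorem}

\pf Take a loopless graph on $\{1,\ldots,n\}$ and $2\le k\le n$. Let $E\neq\emptyset$ be its edge set, with both orientations of each edge. We construct in polynomial time two nonnegative symmetric tensors of order three. After normalization they have $G^2\ge1/(7k)$, and ${\rm poly}(n)$ bits of their Z-spectral radii decide whether there is a $k$-clique. The theorem then follows with $\nu=\lceil\sqrt{7k}\rceil$.

{\bf Step 1: a polynomial.} For $x\in\mathbb R^{k+1}$, put
\[
P(x)=-\sum_{1\le a<c\le k}\ \prod_{(i,j)\in E}\left((nk^2x_a^4-i)^2+(nk^2x_c^4-j)^2\right).
\]
Suppose $i_1,\ldots,i_k$ form a clique, and take $x_a^4=i_a/(nk^2)$ for $a\le k$. Then $x_a^2\le1/k$, so $x_{k+1}$ can be chosen with $\|x\|=1$, and $P(x)=0$.

If there is no $k$-clique, then $P\le-4^{-|E|}$ everywhere. Otherwise every product would have a factor below $1/4$, and the integers nearest to the numbers $nk^2x_a^4$ would form a clique.

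Expand $P=\sum_{\omega\in W}p_\omega\prod_{a\in\omega}x_a^4$, where $W$ is a set of nondecreasing words of length at most $\ell=2|E|$. Both $|W|$ and the bit lengths of the integers $p_\omega$ are polynomial in $n$.

{\bf Step 2: isometries.} Identify the letter $a$ with the pair $(a,a)$. Build a tree of depth $\ell$, whose root is the empty word, as follows.
\begin{itemize}
\item A node of depth less than $\ell$ that is a prefix of a word in $W$ has one child for each pair $(a,c)\in\{1,\ldots,k+1\}^2$. This child appends $(a,c)$ to the word, and its edge has weight $x_ax_c$.
\item Every other node of depth less than $\ell$ has one child, with edge weight $\|x\|^2$.
\end{itemize}
The tree has polynomial size. Take $k+1$ disjoint copies of it. Let $y_j$ be a real vector indexed by the nodes of depth $j$, so that $y_0\in\mathbb R^{k+1}$. Let $y=(y_0,\ldots,y_\ell)$ have $Y$ coordinates in all.

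Let $V_j(x)$ be the matrix of edge weights from depth $j-1$ to depth $j$. At each internal node the squared weights of the outgoing edges sum to $\|x\|^4$. Hence $V_j(x)^TV_j(x)=\|x\|^4I$. For unit $x$, the vectors $h_j(x)=V_j(x)\cdots V_1(x)x$, with $h_0(x)=x$, are therefore unit vectors. The squared entries of $h_\ell(x)$ below the copies of $\omega\in W$ sum to $\prod_{a\in\omega}x_a^4$.

Let $C$ be the diagonal matrix whose entry at a leaf is the sum of $p_\omega$ over the words $\omega\in W$ on its path from the root. Then
\begin{equation}\label{hist}
h_\ell(x)^TCh_\ell(x)=P(x)\qquad(\|x\|=1).
\end{equation}
Below, $\|C\|$ is the spectral norm.

{\bf Step 3: the tensors.} The sum $\sum_{j=1}^\ell y_j^TV_j(x)y_{j-1}$ consists of monomials $(x_ay_\sigma)(x_cy_{\sigma'})$ with coefficient $1$, where $\sigma\ne\sigma'$ are nodes. Let $\Theta-1$ be their number. Let $\gamma$ be the largest power of $1/4$ with $\gamma\bigl(\Theta+(k+1)Y(\Theta+1)\bigr)\le1$. Put $\vartheta=(\gamma/64)^{\ell+1}$, and let $\epsilon$ be the largest power of $1/2$ with
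\[
\epsilon\le\frac{\vartheta^44^{-|E|}}{64(\ell+1)(1+\|C\|)^2}.
\]
These numbers have polynomial bit length. For $\eta\in\{0,\epsilon\}$, define the quartic form
\[
F_\eta=(\|x\|^2+x^Ty_0)^2+\gamma\Bigl(2\sum_{j=1}^\ell y_j^TV_j(x)y_{j-1}+\Theta\|x\|^2\|y\|^2+\eta\|x\|^2y_\ell^TCy_\ell\Bigr).
\]
Let $\mu_\eta$ be its maximum on the unit sphere. Taking $y=0$ shows $\mu_\eta\ge1$.

The expression multiplied by $\gamma$ is the sum of the $\Theta-1$ squares $(x_ay_\sigma+x_cy_{\sigma'})^2$ and of terms $w_{a\sigma}(x_ay_\sigma)^2$, with dyadic $w_{a\sigma}\in[0,\Theta+1]$. Binary expansion writes each $w_{a\sigma}$ as a sum of polynomially many rational squares. Thus $F_\eta=\sum_{i\ge0}q_i^2$, where the $q_i$ are quadratic forms with nonnegative rational coefficients and $q_0=\|x\|^2+x^Ty_0$. Their symmetric matrices satisfy
\[
\|q_0\|_F^2=\tfrac32(k+1),\qquad\sum_{i\ge1}\|q_i\|_F^2\le1.
\]
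In particular, $\mu_\eta\le(3/2)^2+1\le4$.

Let $\cA_\eta$ be the symmetric tensor of the cubic form $\sum_iz_iq_i(x,y)$ in the variables $(x,y,z)$. It is nonnegative. Maximizing over the direction of $z$ and then over its length gives
\[
\varrho(\cA_\eta)^2=\tfrac4{27}\mu_\eta,\qquad\|\cA_\eta\|^2=\tfrac13\sum_i\|q_i\|_F^2\le\tfrac16(3k+5).
\]
By \eqref{zrad}, the normalized state has $G^2\ge1/(7k)$.

{\bf Step 4: comparison of the maxima.} Write $x=r\hat x$ and $y_j=r_j\hat y_j$ with unit vectors $\hat x,\hat y_j$. By the Cauchy--Schwarz inequality,
\[
F_0\le\bar F:=(r^2+rr_0)^2+\gamma r^2\Bigl(2\sum_{j=1}^\ell r_{j-1}r_j+\Theta\sum_{j=0}^\ell r_j^2\Bigr).
\]
Equality holds when $\hat y_j=h_j(\hat x)$ for all $j$. Hence $\mu_0$ is the maximum of $\bar F$ over the admissible radii, and it is attained for every direction $\hat x$. If there is a $k$-clique, choose $\hat x$ with $P(\hat x)=0$. Then \eqref{hist} gives $\mu_\epsilon\ge\mu_0$.

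Suppose there is no $k$-clique. Since $F_\epsilon$ has nonnegative coefficients, it has a nonnegative maximizer $(x,y)$. From
\[
1\le F_\epsilon\le2r^2+\gamma(\Theta+3)r^2\le3r^2
\]
we get $r\ge1/2$. The Lagrange condition $\nabla F_\epsilon=4\mu_\epsilon(x,y)$ gives, entrywise,
\[
16y_0\ge2r^2x,\qquad16y_j\ge2\gamma V_j(x)y_{j-1}.
\]
Thus $r_0\ge1/64$ and $r_j\ge\gamma r_{j-1}/32$, so every $r_j$ is at least $\vartheta$.

Let $\Delta=\|\hat y_\ell-h_\ell(\hat x)\|$. Since $x^Ty_0\geq0$ and the $V_j(\hat x)$ are isometries,
\[
\bar F-F_0\ge r^3r_0\|\hat y_0-\hat x\|^2+\gamma r^2\sum_{j=1}^\ell r_{j-1}r_j\|\hat y_j-V_j(\hat x)\hat y_{j-1}\|^2\ge\frac{\gamma\vartheta^2\Delta^2}{8(\ell+1)}.
\]
By \eqref{hist}, $\hat y_\ell^TC\hat y_\ell\le-4^{-|E|}+2\|C\|\Delta$. Therefore
\begin{align*}
\mu_\epsilon-\mu_0&\le-\frac{\gamma\vartheta^2\Delta^2}{8(\ell+1)}+2\gamma\epsilon\|C\|\Delta-\frac{\gamma\epsilon\vartheta^24^{-|E|}}4\\
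&\le\frac{8\gamma(\ell+1)\epsilon^2\|C\|^2}{\vartheta^2}-\frac{\gamma\epsilon\vartheta^24^{-|E|}}4\ \le\ -\frac{\gamma\epsilon\vartheta^24^{-|E|}}8.
\end{align*}
The two cases are separated by $2^{-{\rm poly}(n)}$, as required. \ep

The same reduction shows that the problem is W[1]-hard with parameter $1/G^2$. We next show that the third set in \eqref{hyp} is needed.

\begin{Proposition}\label{prop-two}
Computing $G$ to inverse polynomial precision is NP-hard for nonnegative tripartite states in which the first two parties have dimension $n$ and $s_{\{1\}}^2,s_{\{2\}}^2\le(1+1/n)G^2$.
\end{Proposition}

\pf Take a graph as above, with clique number $\omega$, and let $\epsilon=1/(2n)$. With orthonormal vectors $f_0$ and $f_{ij}$ for the third party, put
\[
\cA=\sum_ie_i\otimes e_i\otimes f_0+\epsilon\sum_{(i,j)\in E}e_i\otimes e_j\otimes f_{ij}.
\]
The first two flattenings have orthogonal rows of squared norm at most $1+n\epsilon^2$, and $G(\cA)\ge1$. So the stated bounds hold.

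The number $G(\cA)^2$ is the maximum of $(x^Ty)^2+\epsilon^2\sum_Ex_i^2y_j^2$ over nonnegative unit vectors $x,y$. By the Motzkin--Straus theorem \cite{ms65}, $\max_x\sum_Ex_i^2x_j^2=1-1/\omega$. Put $s^2=1-(x^Ty)^2$. Then
\[
\sum_Ex_i^2(y_j^2-x_j^2)\le\sum_j|y_j^2-x_j^2|\le\|x-y\|\,\|x+y\|=2s.
\]
Hence
\[
0\le G(\cA)^2-1-\epsilon^2(1-1/\omega)\le\max_s(2\epsilon^2s-s^2)=\epsilon^4.
\]
Distinct values of $1/\omega$ differ by at least $4\epsilon^2$. So $G(\cA)^2$, known to within $\epsilon^4$, determines $\omega$. \ep

\section{Conclusion}

The cost of computing the geometric measure to high precision is controlled by the ratio $\nu$ between three flattening norms and the maximal overlap. For bounded $\nu$ the problem is solvable in polynomial time, for any number of parties and any local dimensions. Under ETH, the best possible degree of the polynomial is of order $\nu^2$, and assuming symmetry and nonnegativity does not lower it.

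The constants in our algorithm are large, and we make no claim about its practical speed. Two questions remain open. One is whether the starting points can be found deterministically under \eqref{hyp} alone. The other is whether the factor $(1/G)^{O(\nu^2)}$ is necessary, since Theorem \ref{thm-eth} accounts only for the factor $b^{O(\nu^2)}$.

\appendix
\section{Appendix: An algorithm for finding starting points}

We prove Proposition \ref{prop-start}. A random contraction produces a tensor whose Frobenius norm is comparable to $G$. For such a tensor, the parties are hashed into blocks, and a vector is guessed on each block and rounded to a product state.

\subsection{Rounding to a product state}

\begin{Lemma}\label{lem-round}
There is a polynomial-time procedure that maps $v\in\cH_S$ to a product state $y$ with the following property. If $cv=x+e$ for a scalar $c$, a product state $x$ and $\|e\|\le\xi\le1/10$, then $d(x,y)\le4\xi$.
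\end{Lemma}

\pf For nonempty $T\subseteq S$, let $v_T\in\cH_T$ be a leading Schmidt vector of $v$, with $v_S=v/\|v\|$. There are a unit vector $w$ and a number $s\ge1-\xi$ with
\[
sv_T=(cv)[w]=\ip{w}{x_{S\setminus T}}x_T+e[w].
\]
So the component of $v_T$ orthogonal to $x_T$ has norm at most $\xi/(1-\xi)$. It follows that $v_T$ is a multiple of $x_T+e_T$ with $\|e_T\|\le2\xi$. In particular, $d(x_k,v_{\{k\}})\le2\xi$ for each $k$.

Add the parties one at a time, keeping a product state $y$ within distance $4\xi$ of $x$ on the parties added so far. When $k$ is added, put $y_k=v_{\{k\}}$. On the enlarged set $T$ we have $d:=d(x_T,y)\le\sqrt{20}\,\xi\le1/2$.

Now replace all $y_j$, $j\in T$, simultaneously by the normalizations of $v_T[y_{T\setminus\{j\}}]$. These vectors are multiples of
\[
u_j=\ip{y_{T\setminus\{j\}}}{x_{T\setminus\{j\}}}x_j+\ip{y}{e_T}y_j+f_j,
\]
where $f_j\perp y_j$ and $|\ip{y}{e_T}|^2+\sum_j\|f_j\|^2\le4\xi^2$, by \eqref{exc}. The coefficient of $x_j$ has modulus at least $\sqrt{1-d^2}$, so $\|u_j\|\ge\sqrt3/2-2\xi\ge0.66$.

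The component of $u_j$ orthogonal to $x_j$ has norm at most $|\ip{y}{e_T}|\,d(x_j,y_j)+\|f_j\|$. The Euclidean norm of this sequence of bounds is at most $2\xi\sqrt{1+d^2}\le\sqrt5\,\xi$. The new distance is therefore at most $\sqrt5\,\xi/0.66\le4\xi$. \ep

\subsection{Tensors with a large overlap}

Call a product state $x$ on $J$ an \emph{$(\alpha,\delta)$-point} of $B\in\cH_J\setminus\{0\}$ if
\[
\|B\|\le\alpha|\ip{x}{B}|,\qquad g_x(B)\le\delta|\ip{x}{B}|.
\]
This notion is unchanged when $B$ is rescaled.

\begin{Lemma}\label{lem-list}
Fix $0<\delta\le1/40$. Given $B$ and $\alpha\ge1$, one can deterministically list product states so that every $(\alpha,\delta)$-point of $B$ is within distance $14\delta$ of one of them. The time is polynomial in the size of $B$ and in $\Gamma(\alpha)$.
\end{Lemma}

\pf Normalize $\|B\|=1$. Let $x$ be an $(\alpha,\delta)$-point, and put $\beta=|\ip{x}{B}|\ge1/\alpha$. Let $L=\lceil\alpha^2/\delta^2\rceil$ and $L'=\min\{|J|,L\}$.

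If $|J|\le L$, partition $J$ into single parties. Otherwise, take a prime $p\in(m,2m]$, and try all partitions of $J$ into the fibres of the maps
\[
k\mapsto((ak+c)\bmod p)\bmod L,\qquad1\le a<p,\quad0\le c<p.
\]
Two given parties share a fibre for at most a fraction $1/L$ of these maps \cite{cw79}. So, for one of the partitions tried, the sum of $\|B^x_T\|^2$ over the sets $T$ with $|T|\ge2$ that lie inside a single block is at most $1/L\le\delta^2\beta^2$. Fix this partition, which has at most $L'$ blocks.

For a block $S$, put $b_S=B[x_{J\setminus S}]$. By \eqref{exc} and the bound on $g_x(B)$,
\[
\sum_S\|b_S-\ip{x}{B}x_S\|^2\le2\delta^2\beta^2.
\]
Let $\zeta=\delta/(\alpha\sqrt{L'})$. Let $U_S\subseteq\cH_S$ be spanned by the Schmidt vectors of $B$ with coefficients above $\zeta$. Then $\dim U_S\le\zeta^{-2}$, and $b_S$ is within $\zeta$ of the unit ball of $U_S$.

A cubic grid gives a $\zeta$-net of this ball with $(1/\zeta)^{O(\zeta^{-2})}$ points. Try all choices of one net point $\hat b_S$ for each block. There are $(2\alpha)^{O(\alpha^2L'^2)}=\Gamma(\alpha)^{O(1)}$ choices, and one of them has $\|\hat b_S-b_S\|\le2\zeta$ for all $S$. For this choice, put $\xi_S=\|\hat b_S-\ip{x}{B}x_S\|/\beta$. Then
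\[
\Bigl(\sum_S\xi_S^2\Bigr)^{1/2}\le\sqrt2\,\delta+2\zeta\sqrt{L'}/\beta\le3.5\,\delta\le1/10.
\]
Apply Lemma \ref{lem-round} to each $\hat b_S$, and list the tensor product of the results. Its distance from $x$ is at most $4(\sum_S\xi_S^2)^{1/2}\le14\delta$. \ep

\begin{Lemma}\label{lem-stable}
Let $x$ be a closest product state of $\Psi$, and let $J$ be a set of parties with complement $J^c$. Suppose that $B=c\Psi[x_{J^c}]+E$, where $c\ge1$, $G(E)\le\eta G$, $\eta\le1/2$ and $\|B\|\le5\nu G$. Then $x_J$ is a $(10\nu,4\eta)$-point of $B$.
\end{Lemma}

\pf We have $|\ip{x_J}{B}|\ge(1-\eta)G\ge G/2$. Since $g_x(\Psi)=0$, Lemma \ref{lem-cauchy} gives $g_{x_J}(B)=g_{x_J}(E)\le2\eta G$. \ep

\subsection{A random contraction}

We use the matrix Khintchine inequality; see \cite{t18}. For Hermitian matrices $H_a$, independent standard normal variables $g_a$ and an integer $p\ge1$, it states that
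\begin{equation}\label{khin}
\mathbb E\,{\rm tr}\Bigl(\sum_ag_aH_a\Bigr)^{2p}\le(2p-1)^p\,{\rm tr}\Bigl(\sum_aH_a^2\Bigr)^p.
\end{equation}

\begin{Lemma}\label{lem-gauss}
Assume \eqref{hyp}, let $J=S_1\cup S_2$, and fix $0<\eta\le1/2$. Let $x$ be a closest product state. One can sample in polynomial time a tensor $B\in\cH_J$ that satisfies the hypotheses of Lemma \ref{lem-stable} with probability at least $\pi_0$. Here $\pi_0\ge(G/2)^{O(\nu^2)}$ is computable from the input.
\end{Lemma}

\pf Let $\lambda=\max\{s_{S_1}(\Psi),s_{S_2}(\Psi)\}^2$, so that $G^2\le\lambda\le\min\{1,\nu^2G^2\}$. Put
\[
p=\lceil\ln(2/\lambda)\rceil,\qquad\theta=\eta/3,\qquad t=8\nu\sqrt p/\theta,\qquad r=\lceil4\nu^2/\theta^2\rceil.
\]
Let $g$ be a standard Gaussian vector in $\cH_{J^c}$, viewed as a real Euclidean space. Regard $X=\Psi[g]$ as a matrix with rows indexed by $\cH_{S_1}$ and columns by $\cH_{S_2}$. Let $B$ be a best approximation of $X/t$ of rank at most $r$.

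Write $X=\sum_ag_aA_a$. Then $\sum_aA_aA_a^*=2\rho_1$ and $\sum_aA_a^*A_a=2\rho_2^T$, where $\rho_i$ is the reduced density matrix of $\Psi$ on $S_i$. Each $\rho_i$ has trace $1$ and spectral norm at most $\lambda$. Apply \eqref{khin} to the Hermitian dilations of the $A_a$. This gives $\mathbb E\|X\|_{\rm op}^{2p}\le(4p\lambda)^p(2/\lambda)$, and hence $\mathbb E\|X\|_{\rm op}\le4\sqrt{p\lambda}$.

Decompose $g=g_0x_{J^c}+g'$, where $g_0={\rm Re}\ip{x_{J^c}}{g}$ is standard normal and independent of $g'$. Jensen's inequality gives $\mathbb E\|\Psi[g']\|_{\rm op}\le\mathbb E\|X\|_{\rm op}$. So, with probability at least $1/2$,
\[
\|\Psi[g']\|_{\rm op}\le8\sqrt{p\lambda}\le t\theta G.
\]
Independently, $g_0\in[t,2t]$ with probability at least $e^{-2t^2}$. Put $\pi_0=e^{-2t^2}/2\geq(G/2)^{O(\nu^2)}$.

When both events occur, $X/t=c\Psi[x_{J^c}]+E'$ with $1\le c\le2$ and $\|E'\|_{\rm op}\le\theta G$. Since $S_3\subseteq J^c$, the Frobenius norm of $c\Psi[x_{J^c}]$ is at most $2\nu G$. By Weyl's inequality, the $(r+1)$-th singular value of $X/t$ is at most $2\nu G/\sqrt r+\theta G\le2\theta G$. Hence $E=B-c\Psi[x_{J^c}]$ satisfies
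\[
G(E)\le\|E\|_{\rm op}\le3\theta G=\eta G.
\]
Applying Weyl's inequality to the first $r$ singular values gives
\[
\|B\|\le2\nu G+\sqrt r\,\theta G\le5\nu G.
\]
This proves the lemma. \ep

\noindent{\bf Proof of Proposition \ref{prop-start}.} Suppose first that $\nu\ge1/G$. Then $x$ is a $(\nu,\delta_0/14)$-point of $\Psi$, and Lemma \ref{lem-list} gives the list directly.

In general, let $J=S_1\cup S_2$, $\eta_2=\delta_0/112$ and $\eta_1=\eta_2/448$. Repeat the following three steps $\lceil b/\pi_0\rceil$ times.
\begin{enumerate}
\item Sample $B$ by Lemma \ref{lem-gauss} with $\eta=\eta_1$.
\item Apply Lemma \ref{lem-list} to $B$ with parameters $(10\nu,4\eta_1)$.
\item For each resulting state $y_J$, apply Lemma \ref{lem-list} to $\Psi[y_J]$ with parameters $(10\nu,4\eta_2)$. For each resulting state $y_{J^c}$, list $y_J\otimes y_{J^c}$.
\end{enumerate}
With probability at least $1-2^{-b}$, one of the samples is successful. By Lemmas \ref{lem-stable} and \ref{lem-list}, some $y_J$ then has $d(x_J,y_J)\le56\eta_1$. This state is a multiple of $x_J(z)$ with $\|z\|\le112\eta_1$.

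Write $\Psi[x_J(z)]=\Psi[x_J]+E$. For each product state $w$ on $J^c$ we have $G(\Psi[w])\le G$. Applying Lemma \ref{lem-cauchy} to $\Psi[w]$ gives $G(E)\le4G\|z\|\le\eta_2G$. Since $S_1\subseteq J$, we also have $\|\Psi[x_J(z)]\|\le\sqrt e\,\nu G$.

By Lemma \ref{lem-stable}, with $J$ and $J^c$ exchanged, $x_{J^c}$ is a $(10\nu,4\eta_2)$-point of $\Psi[y_J]$. So some $y_{J^c}$ is within $56\eta_2$ of $x_{J^c}$. The total distance is at most $56(\eta_1+\eta_2)\le\delta_0$.

It remains to check that all tensors formed have polynomial size. For input (i), each tensor on a subset of $J$ is supported on strings whose parts in $S_1$ and in $S_2$ are restrictions of input indices. Each tensor on a subset of $J^c$ is supported on restrictions of input indices. Only the corresponding coordinates of $g$ are needed.

For input (ii), each tensor that we decompose is symmetric within $S_1$, within $S_2$ and within $J^c$. Contractions with product vectors and passage to Schmidt vectors preserve this property. Only the symmetric part of $g$ is needed.

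In both cases $N^2$ coordinates suffice for each tensor. Since $\Gamma(10\nu)=\Gamma(\nu)^{O(1)}$, the time bound follows. \ep

\end{document}
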